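# A short proof of the Bruggeman–Miatello equidistribution theorem for Hilbert modular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruggeman and Miatello proved that the Casimir and Hecke eigenvalues of cusp forms on a Hilbert modular group, weighted by a Fourier coefficient, are jointly equidistributed for the Plancherel and Sato–Tate measures. We give a short proof that uses no sum formula, Kloosterman sums, Bessel transforms or Eisenstein series. We study the spectral measure of a single Poincaré series supported high in the cusp, and then sum over its weight.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a totally real field of degree $d$, with ring of integers $\mathcal O$, inverse different $\mathcal O'$ and discriminant $D_F$. Let $G=\mathrm{SL}_2(\mathbb R)^d$ and $\Gamma=\Gamma_0(I)$, where $I\subset\mathcal O$ is a nonzero ideal. Let $\chi$ be a character modulo $I$, evaluated on matrices through the lower right entry. Fix a central character $\xi\in\{0,1\}^d$ with $\chi(-1)=(-1)^{\sum\xi_j}$.

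Let $V_\varpi$ run through a maximal orthogonal system of irreducible subspaces of $L^{2,\mathrm{cusp}}_\xi(\Gamma\backslash G,\chi)$ on which the Hecke operators $T(\mathfrak p^2)$, $\mathfrak p\nmid I$, act by scalars. Write these scalars as $\lambda_{\varpi,\mathfrak p}^2-N\mathfrak p$ with $\lambda_{\varpi,\mathfrak p}\ge0$. Let $\lambda_\varpi=(\lambda_{\varpi,j})\in\mathbb R^d$ be the vector of Casimir eigenvalues. Fix $0\ne r\in\mathcal O'$, and let $c^r(\varpi)$ be the normalized Fourier coefficient recalled in §2.2.

For $\epsilon\in\{0,1\}$, the Plancherel measure $\mathrm{Pl}_\epsilon$ on $\mathbb R$ consists of:

- the density $\tanh\pi\sqrt{\lambda-1/4}$ (if $\epsilon=0$) or $\coth\pi\sqrt{\lambda-1/4}$ (if $\epsilon=1$) on $(\frac14,\infty)$;
- an atom of mass $b-1$ at $\frac b2(1-\frac b2)$ for each integer $b\ge2$ with $b\equiv\epsilon \pmod 2$.

Let $m_{\mathfrak p}$ be the largest integer with $r\in\mathfrak p^{m_{\mathfrak p}}\mathcal O'$. Let $\Phi_{\mathfrak p}$ be the image of the probability measure
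$$\tfrac4\pi\sin^2\big((m_{\mathfrak p}+1)\vartheta\big)\,d\vartheta,\qquad 0\le\vartheta\le\tfrac\pi2,$$
under $\vartheta\mapsto2\sqrt{N\mathfrak p}\cos\vartheta$. If $r\notin\mathfrak p\mathcal O'$, this is the Sato–Tate measure $(\pi N\mathfrak p)^{-1}\sqrt{4N\mathfrak p-\lambda^2}\,d\lambda$ on $[0,2\sqrt{N\mathfrak p}]$. Put
$$c_\Gamma=\frac{2\sqrt{|D_F|}\,\mathrm{vol}(\Gamma\backslash G)}{(2\pi)^d}.$$

**Theorem 1.** *Let $\{1,\dots,d\}=Q\sqcup E$ with $Q\neq\emptyset$. Let $U\subset\mathbb R^Q$ be a bounded Borel set whose boundary has measure zero. For $j\in E$, let $[A_j,B_j]$ be an interval whose endpoints are not atoms of $\mathrm{Pl}_{\xi_j}$. Put $\Omega_t=tU\times\prod_{j\in E}[A_j,B_j]$. Let $P$ be a finite set of primes not dividing $I$, and let $J_{\mathfrak p}\subset[0,\infty)$ be intervals. Then, as $t\to\infty$,*
$$\sum_{\substack{\lambda_\varpi\in\Omega_t\\ \lambda_{\varpi,\mathfrak p}\in J_{\mathfrak p}\ (\mathfrak p\in P)}}|c^r(\varpi)|^2
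=c_\Gamma\,t^{|Q|}\Big(\mathrm{vol}(U)\prod_{j\in E}\mathrm{Pl}_{\xi_j}([A_j,B_j])\prod_{\mathfrak p\in P}\Phi_{\mathfrak p}(J_{\mathfrak p})+o(1)\Big).$$

The main theorem of Bruggeman and Miatello [BM, Theorem 1.1] is the case $U=[-1,1]^Q$, with $r\notin\mathfrak p\mathcal O'$ for all $\mathfrak p\in P$. They write the right side as
$$c_\Gamma\Big(\mathrm{Pl}(\Omega_t)\prod_{\mathfrak p\in P}\Phi_{\mathfrak p}(J_{\mathfrak p})+o(V_1(\Omega_t))\Big),\qquad \mathrm{Pl}=\bigotimes_j\mathrm{Pl}_{\xi_j}.$$
Here $V_1$ is a product measure whose factors give $[-t,t]$ mass $\asymp t$. The two forms agree, because $\mathrm{Pl}_\epsilon([-t,t])=2t+O(\sqrt t)$, and $V_1(\Omega_t)\asymp t^{|Q|}$ unless it vanishes identically.

(If $V_1(\Omega_t)$ vanishes identically, some $[A_j,B_j]$ contains at most one possible Casimir eigenvalue. If it contains none, both sides are zero. If it contains one, a cusp form may have that eigenvalue, so "$o(0)$" cannot be meant literally. Theorem 1 then gives $o(t^{|Q|})$.)

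### 1.2. Earlier work

The case $\Gamma=\mathrm{SL}_2(\mathbb Z)$ goes back to Bruggeman [B]. The case $P=\emptyset$ is treated in [BMP, BM10]. The only proof of the full theorem that I know is the one in [BM]. It uses:

- the Kuznetsov formula of [BM09], extended to arbitrary pairs of cusps;
- the action of Hecke operators on Fourier expansions, which mixes the cusps;
- a Weil-type bound for Kloosterman sums, and estimates for Bessel transforms;
- bounds for Fourier coefficients of Eisenstein series;
- the asymptotic analysis of [BM10].

Miatello and Villanueva [MV] use the same machinery for a $\mathrm{GL}_2$ version. Polynomial multiples of the Sato–Tate measure, like our $\Phi_{\mathfrak p}$, appear there and in the level-aspect work of Knightly and Li [KL].

Two softer methods inspired the present proof.

Lindenstrauss and Venkatesh [LV] combine a Hecke operator with a wave propagator to get an operator with cuspidal image. In [LV, §2] they apply it to functions of one frequency supported high in the cusp, and deduce the existence of even Maass forms. Lemmas 3, 4 and 6 below adapt these ideas.

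Jana [J] uses the analytic newvectors of Jana and Nelson to obtain a weighted Sato–Tate law for $\mathrm{PGL}_n(\mathbb Z)$ with no Kloosterman terms. There the spectral cutoff is not evaluated asymptotically, and the average includes the continuous spectrum unless a supercuspidal component is imposed.

### 1.3. What is new

The contribution is the proof, which needs none of the five ingredients listed above. It has three steps.

1. Against each fixed function in a suitable algebra, the spectral measure of a sufficiently high Poincaré series agrees *exactly* with a product measure, whatever the weight (§3).
2. The non-cuspidal part of the spectral measure lies on a hypersurface, which is null for the product measure (§§4–5).
3. A bump at height $R$ and weight $2k$ has Casimir eigenvalue close to $-kR$. Summing over $k$ with a Parseval identity gives the sharp cutoff. This treats principal, complementary and discrete series together (§§5–6).

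Besides textbook facts, we use only two classical one-variable identities, which are derived in the Appendix.

The freedom in $r$ and $U$ comes at no cost. We do not treat the other families $\Omega_t$ that [BM] discusses in an appendix, outside its main theorem.

## 2. Background

### 2.1. Whittaker functions

Write $\lambda=\frac14-\nu^2\in\mathbb R$ with $\operatorname{Re}\nu\ge0$. For $k\in\frac12\mathbb Z$ put
$$L_k=-y^2\partial_y^2+\frac{y^2}4-ky,\qquad
\mathbf W_{k,\lambda}(y)=\frac{W_{k,\nu}(y)}{|\Gamma(\frac12+k+\nu)\,\Gamma(\frac12+k-\nu)|^{1/2}}.$$
Here $W_{k,\nu}$ is Whittaker's solution of $L_kW=\lambda W$. It is real, and $W_{k,\nu}(y)\sim y^ke^{-y/2}$ as $y\to\infty$, uniformly for bounded $\nu$. At a pole of the denominator, $\mathbf W_{k,\lambda}=0$. For $\lambda=\frac b2(1-\frac b2)$ with $b\ge1$ and $k\in\frac b2+\mathbb Z$, this happens exactly when $k<\frac b2$.

For $f\in C_c^\infty(0,\infty)$ put
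$$\|f\|^2=\int|f|^2\frac{dy}{y^2},\qquad \hat f(k,\lambda)=\int f\,\mathbf W_{k,\lambda}\frac{dy}{y^2}.$$
Integration by parts gives $\widehat{L_kf}(k,\lambda)=\lambda\hat f(k,\lambda)$.

Let $\Lambda_0=\operatorname{supp}\mathrm{Pl}_0\cup(0,\frac14)$ and $\Lambda_1=\operatorname{supp}\mathrm{Pl}_1$. By Bargmann's classification, $\lambda_{\varpi,j}\in\Lambda_{\xi_j}$.

**Lemma 2** (classical). *For $\epsilon\in\{0,1\}$,*
$$\int|\hat f(k,\lambda)|^2\,d\mathrm{Pl}_\epsilon(\lambda)=\int|f|^2\frac{dy}{y^2}\qquad(k\in\tfrac\epsilon2+\mathbb Z),\tag{A}$$
$$\sum_{k\in\epsilon/2+\mathbb Z}|\hat f(k,\lambda)|^2=\int|f|^2\frac{dy}{y^3}\qquad(\lambda\in\Lambda_\epsilon).\tag{B}$$

Identity (A) is the eigenfunction expansion for the Morse potential. Identity (B) expresses the unitarity of the Kirillov model; see [BMo, §4] and [BH, §2.4].

### 2.2. Fourier coefficients

Use Iwasawa coordinates $(x,y,\theta)$ on $G$, with $dg=\prod_j dx_j\,dy_j\,d\theta_j/(2\pi y_j^2)$. Give $\mathcal H=L^2(\Gamma\backslash G,\chi)$ the inner product $\int_{\Gamma\backslash G}\varphi\overline{\varphi'}\,dg$. Write $e(x)=\exp(2\pi i\sum x_j)$, $n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$ and $\Gamma_N=n(\mathcal O)$.

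For $k\in\frac12\xi+\mathbb Z^d$, say that a function has *type $k$* if it has weight $q$, where $q_j=2k_j\operatorname{sign}r_j$. The vectors of type $k$ in $V_\varpi$ form a space of dimension at most one. Let $\psi$ be such a vector, with $\|\psi\|^2=\mathrm{vol}(\Gamma\backslash G)$. Up to a constant of modulus one, its $r$-th Fourier term is
$$\frac{c^r(\varpi)}{\sqrt{2^d|D_F\,Nr|}}\;e(rx)\,e^{iq\cdot\theta}\prod_j\mathbf W_{k_j,\lambda_{\varpi,j}}(4\pi|r_j|y_j).\tag{1}$$
This is the definition of $c^r(\varpi)$ used in [BM], namely [BM09, (2.26)–(2.28)] rewritten for a normalized vector. It does not depend on $k$.

If some factor $\varpi_j$ has only weights of sign opposite to $r_j$, then all $r$-th Fourier terms vanish and $c^r(\varpi)=0$. It follows that (1) is zero whenever the type $k$ does not occur in $V_\varpi$.

### 2.3. Hecke and Casimir operators

Let $\mathfrak a\subset\mathcal O$ be an ideal prime to $I$. Let $\Delta(\mathfrak a)$ be the set of matrices in $\mathrm{SL}_2(F)$ with entries in $\mathfrak a^{-1}$ and lower left entry in $I\mathfrak a^{-1}$. The normalized Hecke operator $H_{\mathfrak a}=T(\mathfrak a^2)/N\mathfrak a$ is
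$$H_{\mathfrak a}\varphi(g)=\frac1{N\mathfrak a}\sum_{\gamma\in\Gamma\backslash\Delta(\mathfrak a)}\bar\chi(\gamma)\varphi(\gamma g).$$
These operators are bounded and self-adjoint. They commute with each other and with $G$, and they preserve cuspidality. For $\mathfrak a=\prod\mathfrak p^{l_{\mathfrak p}}$, the Hecke relations say that
$$H_{\mathfrak a}=\prod_{\mathfrak p} S_{l_{\mathfrak p}}(H_{\mathfrak p}),\qquad\text{where } S_l(z+1+z^{-1})=z^l+z^{l-1}+\dots+z^{-l}.$$

From now on we use the eigenvalue $h_{\varpi,\mathfrak p}=\lambda_{\varpi,\mathfrak p}^2/N\mathfrak p-1$ of $H_{\mathfrak p}$ as the coordinate at $\mathfrak p$, and transport $J_{\mathfrak p}$ and $\Phi_{\mathfrak p}$ to it. Thus $h=1+2\cos2\vartheta$, and $\Phi_{\mathfrak p}$ is an atomless measure on $[-1,3]$. Put $\Phi=\bigotimes_{\mathfrak p\in P}\Phi_{\mathfrak p}$. Since $S_l(h)=1+2\sum_{n=1}^l\cos2n\vartheta$, the integral $\int S_l\,d\Phi_{\mathfrak p}$ is $1$ for $l\le m_{\mathfrak p}$ and $0$ otherwise. So
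$$\int\prod_{\mathfrak p\in P}S_{l_{\mathfrak p}}(h_{\mathfrak p})\,d\Phi=\mathbf 1_{r\in\mathfrak a\mathcal O'},\qquad \mathfrak a=\prod_{\mathfrak p\in P}\mathfrak p^{l_{\mathfrak p}}.\tag{2}$$
We may assume that $P$ contains a prime $\mathfrak q$, by adding one on which no condition is imposed.

The Casimir operators are $C_j=-y_j^2(\partial_{x_j}^2+\partial_{y_j}^2)+y_j\partial_{x_j}\partial_{\theta_j}$. As in any unitary representation, they are essentially self-adjoint on smooth vectors [NS]. Their spectral projections commute with each other and with every bounded operator that commutes with $G$. On vectors of type $k$ we have $C_j\ge-k_j^2$, because $C_j-\frac14\partial_{\theta_j}^2$ is minus a sum of squares of skew-symmetric operators.

## 3. Poincaré series high in the cusp

A *test function* is a product $f(y)=\prod_jf_j(y_j)$ with $f_j\in C_c^\infty(0,\infty)$. Norms, inner products and transforms are defined factor by factor. The *height* of $f$ is $\operatorname{ht}f=\prod_j\min\operatorname{supp}f_j$.

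Put $\omega=(4\pi)^d|Nr|$ and $\beta=(2\omega\sqrt{|D_F|})^{-1/2}$. Define
$$f^{[k]}(g)=e(rx)\,e^{iq\cdot\theta}f(4\pi|r|y),\qquad
\mathcal P_kf(g)=\beta\sum_{\gamma\in\Gamma_N\backslash\Gamma}\bar\chi(\gamma)f^{[k]}(\gamma g).$$
The sum is locally finite. So $\mathcal P_kf$ is smooth, has type $k$, and is compactly supported modulo $\Gamma$. Also $C_j\mathcal P_kf=\mathcal P_kL_{k_j}f$, where $L_{k_j}$ acts on $f_j$.

Let $\sigma_{k,f}$ be the joint spectral measure of the vector $\mathcal P_kf$ for the $C_j$ and the $H_{\mathfrak p}$, $\mathfrak p\in P$. It is a positive measure in the variables $(\lambda,h)\in\mathbb R^d\times\mathbb R^P$. Splitting the vector into its cuspidal and non-cuspidal components gives
$$\sigma_{k,f}=\sigma^{\rm cusp}_{k,f}+\sigma^\perp_{k,f}.$$

For $\psi$ as in (1), unfolding and $\mathrm{vol}(\mathbb R^d/\mathcal O)=\sqrt{|D_F|}$ give
$$|\langle\mathcal P_kf,\psi\rangle|=\beta\omega\,(2^d|Nr|)^{-1/2}\,|c^r(\varpi)\,\hat f(k,\lambda_\varpi)|.$$
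Squaring and dividing by $\|\psi\|^2$, we obtain
$$\sigma^{\rm cusp}_{k,f}=|\hat f(k,\lambda)|^2\,\mu,\qquad\text{where }\ \mu=c_\Gamma^{-1}\sum_\varpi|c^r(\varpi)|^2\,\delta_{(\lambda_\varpi,h_\varpi)}.\tag{3}$$
Theorem 1 is a statement about $\mu$.

**Lemma 3.** *If $f$ and $f'$ have height greater than $\omega N\mathfrak a$, then*
$$\langle H_{\mathfrak a}\mathcal P_kf,\mathcal P_kf'\rangle=\mathbf 1_{r\in\mathfrak a\mathcal O'}\,\langle f,f'\rangle.$$
*In particular, $\|\mathcal P_kf\|=\|f\|$ when $\operatorname{ht}f>\omega$.*

*Proof.* By unfolding, the left side equals
$$\frac{\beta^2}{N\mathfrak a}\int_{\Gamma_N\backslash G}\ \sum_{\gamma\in\Gamma_N\backslash\Delta(\mathfrak a)}\bar\chi(\gamma)\,f^{[k]}(\gamma g)\,\overline{f'^{[k]}(g)}\,dg.$$
Write $\gamma=\begin{pmatrix}a&b\\c&*\end{pmatrix}$ and $Y(g)=\prod_j y_j$. On the supports of $f^{[k]}$ and $f'^{[k]}$ we have $Y>N\mathfrak a$. If $c\ne0$, then
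$$Y(\gamma g)\,Y(g)\le|Nc|^{-2}\le(N\mathfrak a)^2.$$
So only the terms with $c=0$ contribute.

The terms with $c=0$ and a given $a$ add up to a left $\Gamma_N$-invariant function of $g$, which transforms under $n(x)$ by $e(ra^2x)$. The integral over $x\in\mathbb R^d/\mathcal O$ therefore removes them unless $a=\pm1$.

The two signs contribute equally, because $\chi(-1)=(-1)^{\sum q_j}$. Each contributes $f^{[k]}(g)$ times
$$\sum_{b\in\mathfrak a^{-1}/\mathcal O}e(rb)=N\mathfrak a\cdot\mathbf 1_{r\in\mathfrak a\mathcal O'}.$$
Finally, $\int_{\Gamma_N\backslash G}f^{[k]}\overline{f'^{[k]}}\,dg=\omega\sqrt{|D_F|}\,\langle f,f'\rangle$. ∎

For $\tau\in\mathbb R$ put $u_\tau(\lambda)=\cos(\tau\sqrt{\lambda-1/4})=\cosh\tau\nu$. The operator $u_\tau(C_j)$ is bounded on vectors of a given type.

**Lemma 4.** *Fix $j$, $k$ and $f$. There are test functions $f_\tau$, smooth in $(\tau,y)$, with $\operatorname{ht}f_\tau\ge e^{-|\tau|}\operatorname{ht}f$ and*
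$$\mathcal P_kf_\tau=u_\tau(C_j)\mathcal P_kf,\qquad \hat f_\tau(k,\lambda)=u_\tau(\lambda_j)\hat f(k,\lambda).$$

*Proof.* Solve $\partial_\tau^2f_\tau=(\frac14-L_{k_j})f_\tau$ in the $j$-th factor, with initial value $f$ and initial velocity $0$. Writing that factor as $y^{1/2}v(\tau,s)$ with $s=\log y$, the equation becomes
$$v_{\tau\tau}=v_{ss}-\big(\tfrac14e^{2s}-k_je^s\big)v.$$
This one-dimensional wave equation has a smooth solution whose support spreads with speed at most $1$. That gives the bound on the height.

The vector $\varphi_\tau=\mathcal P_kf_\tau$ satisfies $\partial_\tau^2\varphi_\tau=(\frac14-C_j)\varphi_\tau$ with initial velocity $0$. On each bounded spectral subspace of $C_j$, the unique solution is $u_\tau(C_j)\varphi_0$. This proves the first identity. The number $\hat f_\tau(k,\lambda)$ satisfies the same equation with $\lambda_j$ in place of $C_j$, which proves the second. ∎

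Let $\mathcal A$ be the real algebra generated by the functions $u_\tau(\lambda_j)$ and $h_{\mathfrak p}$. It contains $u_0=1$. It separates points, since $\partial_\tau^2u_\tau(\lambda)|_{\tau=0}=\frac14-\lambda$. Put
$$\rho_{k,f}=|\hat f(k,\lambda)|^2\,\mathrm{Pl}.$$
By (A), this measure has total mass $\|f\|^2$.

**Proposition 5.** *For each $p\in\mathcal A$ there is $Y_p$ such that, for all $k$ and all $f$ with $\operatorname{ht}f>Y_p$,*
$$\int p\,d\sigma_{k,f}=\int p\,d(\rho_{k,f}\otimes\Phi).$$

*Proof.* Since $2u_\tau u_{\tau'}=u_{\tau+\tau'}+u_{\tau-\tau'}$, we may assume that $p=\prod_ju_{\tau_j}(\lambda_j)\prod_{\mathfrak p}S_{l_{\mathfrak p}}(h_{\mathfrak p})$. Apply Lemma 4 at each place. The left side becomes $\langle H_{\mathfrak a}\mathcal P_kf',\mathcal P_kf\rangle$, where
$$\mathfrak a=\prod\mathfrak p^{l_{\mathfrak p}},\qquad\hat f'=\hat f\,\prod_j u_{\tau_j}(\lambda_j),\qquad \operatorname{ht}f'\ge e^{-\sum|\tau_j|}\operatorname{ht}f.$$
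For large height, Lemma 3 evaluates it as $\mathbf 1_{r\in\mathfrak a\mathcal O'}\langle f',f\rangle$. By (2) and the polarized form of (A), this is the right side. ∎

## 4. The non-cuspidal part lies on a hypersurface

The narrow ray class group modulo $I$ is finite. So $\mathfrak q^\ell=(\alpha)$ for some $\ell\ge1$ and some totally positive $\alpha\equiv1\pmod I$. From now on put
$$\tau_j=2\log\alpha_j,\qquad u(\lambda)=\big(u_{\tau_j}(\lambda_j)\big)_{j=1}^d.$$
Each $\tau_j$ is nonzero, because $\alpha\ne1$.

Define a real polynomial $\Pi$ in $d+1$ variables by
$$\Pi\Big(z+1+z^{-1},\frac{z_1+z_1^{-1}}2,\dots,\frac{z_d+z_d^{-1}}2\Big)=\prod_{\pm}\big(z^{\pm\ell}z_1^{\pm1}\cdots z_d^{\pm1}-1\big).\tag{4}$$
The product runs over all $2^{d+1}$ choices of signs. It is invariant under inverting any one variable, so $\Pi$ exists. For fixed $z_1,\dots,z_d$, it is a nonzero Laurent polynomial in $z$. Hence $\Pi(\cdot,u)\not\equiv0$ for every $u\in\mathbb R^d$.

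**Lemma 6.** *The measure $\sigma^\perp_{k,f}$ is carried by $\mathcal Z=\{(\lambda,h):\Pi(h_{\mathfrak q},u(\lambda))=0\}$.*

*Proof.* Let $\varphi=\mathcal P_kf$ and $\mathbf\Pi=\Pi(H_{\mathfrak q},u_{\tau_1}(C_1),\dots,u_{\tau_d}(C_d))$. It suffices to show that $\mathbf\Pi\varphi$ is cuspidal. Indeed, $\mathbf\Pi$ commutes with the cuspidal projection, so it then kills the non-cuspidal component of $\varphi$.

By strong approximation, regard automorphic functions as functions on $\mathrm{SL}_2(F)\backslash\mathrm{SL}_2(\mathbb A)$. They are right-invariant under the kernel $K(I)$ of $\mathrm{SL}_2(\hat{\mathcal O})\to\mathrm{SL}_2(\mathcal O/I)$. Cuspidality means the vanishing of the constant term
$$\varphi_N(g)=\int_{F\backslash\mathbb A}\varphi(n(x)g)\,dx.$$

Write $m(a)=\operatorname{diag}(a,a^{-1})$. Constant terms lie in the space of functions $\Psi$ that are left-invariant under $n(\mathbb A)m(F^\times)$ and right-invariant under $K(I)$. The ideles act on this space by
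$$Z_a\Psi(g)=|a|^{-1}\Psi(m(a)g).$$
The subgroup $F^\times$ acts trivially. So does each $a\in\hat{\mathcal O}^\times$ with $a\equiv1\pmod I$, by the Iwasawa decomposition and the normality of $K(I)$ in $\mathrm{SL}_2(\hat{\mathcal O})$.

Let $Z$ be the action of a uniformizer $\pi_{\mathfrak q}$ at $\mathfrak q$. Let $Z_j$ be the action of $\alpha_j$ at the real place $j$. Factoring the principal idele $\alpha$ gives
$$Z^\ell Z_1\cdots Z_d=1.\tag{5}$$

Adelically, $T(\mathfrak q^2)$ is a sum of right translations by upper triangular elements of $\mathrm{SL}_2(F_{\mathfrak q})$. Of these, $(N\mathfrak q)^2$ have diagonal $m(\pi_{\mathfrak q})$, $N\mathfrak q$ have diagonal $1$, and one has diagonal $m(\pi_{\mathfrak q}^{-1})$. Hence
$$(H_{\mathfrak q}\varphi)_N=(Z+1+Z^{-1})\varphi_N\tag{6}$$
at every $g$ whose $\mathfrak q$-component is upper triangular. Both sides are right $\mathrm{SL}_2(\mathcal O_{\mathfrak q})$-invariant, so (6) holds everywhere. It holds for every smooth automorphic function $\varphi$.

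On constant terms, $C_j$ acts as $-y_j^2\partial_{y_j}^2$. With $f_\tau$ from Lemma 4, the function $v=y_j^{-1/2}(\mathcal P_kf_\tau)_N$ therefore solves $v_{\tau\tau}=v_{ss}$ in $s=\log y_j$, with initial velocity $0$. The operator $Z_j$ shifts $v$ by $\tau_j$ in the variable $s$. D'Alembert's formula gives
$$(u_{\tau_j}(C_j)\varphi)_N=\tfrac12(Z_j+Z_j^{-1})\varphi_N.\tag{7}$$

Formula (7) can be iterated, since $u_{\tau_j}(C_j)\varphi$ is again a Poincaré series. By (6) and (7), $(\mathbf\Pi\varphi)_N$ is the right side of (4), evaluated at $Z,Z_1,\dots,Z_d$ and applied to $\varphi_N$. By (5), this is zero. ∎

## 5. The limit of one spectral measure

### 5.1. Test functions at $E$

For $j\in E$, fix $k_j\in\frac12\xi_j+\mathbb Z$ larger than $\operatorname{Re}\nu$ for all $\lambda\in[A_j,B_j]$. Then $\mathbf W_{k_j,\lambda}(y)$ is continuous in $\lambda$ on this interval. It is positive for all large $y$, uniformly in $\lambda$. Fix $f_j\ge0$ supported on such $y$, with $\|f_j\|=1$. Then
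$$w(\lambda_E)=\prod_{j\in E}|\hat f_j(k_j,\lambda_j)|^2$$
is continuous and positive on $\prod_{j\in E}[A_j,B_j]$. Write $\mathrm{Pl}_E=\bigotimes_{j\in E}\mathrm{Pl}_{\xi_j}$.

### 5.2. Test functions at $Q$

Fix a real $\phi_0\in C_c^\infty(0,1)$ with $\int\phi_0^2\,dy=1$. Put
$$R=t^{1/3},\qquad \phi(y)=y\,\phi_0(y-R).$$
Then $\phi$ is supported in $[R,R+1]$ and $\|\phi\|=1$. Its transform is concentrated near the line $\lambda=-kR$, in the following sense.

**Lemma 7.** *Let $R\to\infty$.*

(i) *If $k=O(R^2)$, then $\|(L_k+kR)\phi\|=O(R^2)$.*

(ii) *Uniformly for $\lambda\in\Lambda_\epsilon$ with $\lambda=O(R^3)$, and with $k$ running over $\frac\epsilon2+\mathbb Z$,*
$$R\sum_k|\hat\phi(k,\lambda)|^2=1+O(R^{-1}),\qquad R\sum_k\Big(k+\frac\lambda R\Big)^2|\hat\phi(k,\lambda)|^2=O(R^2).$$

*Proof.* (i) The function $(L_k+kR)\phi=L_0\phi-k(y-R)\phi$ is $O(R^3)$ and is supported in $[R,R+1]$.

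(ii) The first formula follows at once from (B). For the second, put $\phi_1=\phi/y$. Then $\lambda\hat\phi_1=\widehat{L_k\phi_1}=\widehat{L_0\phi_1}-k\hat\phi$. So $(k+\lambda/R)\hat\phi$ is the transform of
$$L_0\phi_1+\lambda\,(y/R-1)\,\phi_1.$$
This function does not depend on $k$, is $O(R^2)$, and is supported in $[R,R+1]$. Apply (B) to it. ∎

Given $\eta\in\mathbb R^Q$, put
$$f_j=\phi,\qquad k_j=\tfrac12\xi_j-\lfloor\eta_jR^2\rfloor\qquad(j\in Q).$$
Together with §5.1, this determines $k$ and $f$. Write $\sigma_{\eta,t}$ and $\rho_{\eta,t}$ for the associated measures.

Since $Q\ne\emptyset$, the height of $f$ tends to infinity with $t$, and it does not depend on $\eta$. By Lemma 3, all the $\sigma_{\eta,t}$ are probability measures once $t$ is large.

### 5.3. The limit

**Proposition 8.** *For almost every $\eta$, the distribution of $(\lambda_Q/t,\lambda_E,h)$ under $\sigma^{\rm cusp}_{\eta,t}$ converges weakly to $\delta_\eta\otimes w\,\mathrm{Pl}_E\otimes\Phi$.*

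*Proof.* We first prove this for the full measure $\sigma=\sigma_{\eta,t}$. For $j\in Q$, Lemmas 3 and 7(i) give
$$\int(\lambda_j+k_jR)^2\,d\sigma=\|(L_{k_j}+k_jR)\phi\|^2=O(R^4)=o(t^2).$$
Since $-k_jR/t\to\eta_j$, it follows that $\lambda_j/t\to\eta_j$ in probability.

For $j\in E$, the integral $\int\lambda_j^2\,d\sigma=\|L_{k_j}f_j\|^2$ is constant for large $t$. So the distributions of $(\lambda_E,h)$ are tight. They live on the fixed closed set where $\lambda_j\ge-k_j^2$ and $|h_{\mathfrak p}|\le\|H_{\mathfrak p}\|$.

On that set, the functions $u_\tau(\lambda_j)$ for $j\in E$, together with the $h_{\mathfrak p}$, generate a point-separating algebra of bounded continuous functions. Such an algebra determines probability measures [EK, Ch. 3, Theorem 4.5]. By Proposition 5, every weak limit point is therefore $w\,\mathrm{Pl}_E\otimes\Phi$. This proves the claim for $\sigma$.

By Lemma 6, it remains to show that $\sigma(\mathcal Z)\to0$. We may assume that no $\eta_j$ is zero.

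*Case 1: all $\eta_j>0$.* For large $t$ and $j\in Q$ we have $k_j\le0$, so $\rho_{\eta,t}$ is carried by $\lambda_j\ge\frac14$. For $j\in E$, it is carried by $\lambda_j\ge-k_j^2$. Hence $u(\lambda)$ lies $\rho_{\eta,t}$-almost surely in a compact set $K$ independent of $t$.

Choose $M>\max_{[-1,3]\times K}\Pi^2$ and put $p_n=(1-\Pi^2/M)^{2n}$. This polynomial is nonnegative everywhere and equals $1$ where $\Pi=0$. For fixed $n$ and large $t$, Proposition 5 gives
$$\sigma(\mathcal Z)\le\int p_n(h_{\mathfrak q},u(\lambda))\,d\sigma\le\max_{u\in K}\int p_n(h,u)\,d\Phi_{\mathfrak q}(h).$$
As $n\to\infty$, the last integral decreases to $0$ for each $u\in K$, because $\Pi(\cdot,u)$ has finitely many zeros and $\Phi_{\mathfrak q}$ has no atoms. By Dini's theorem, the convergence is uniform on $K$. So $\sigma(\mathcal Z)\to0$.

*Case 2: some $\eta_j<0$.* On the support of $\sigma$, the number $h_{\mathfrak q}=z+1+z^{-1}$ is bounded, so $\log|z|=O(1)$. Take $z_j=e^{\tau_j\nu_j}$ in (4). At each point of $\mathcal Z\cap\operatorname{supp}\sigma$, some choice of signs then gives
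$$\sum_j\pm\tau_j\operatorname{Re}\nu_j=O(1).$$
On the other hand, for each choice of signs,
$$t^{-1/2}\sum_j\pm\tau_j\operatorname{Re}\nu_j\ \longrightarrow\sum_{j\in Q,\ \eta_j<0}\pm\tau_j\sqrt{-\eta_j}\qquad\text{in probability}.$$
Since the $\tau_j$ are nonzero, all these limits are nonzero for almost every $\eta$. For such $\eta$, again $\sigma(\mathcal Z)\to0$. ∎

## 6. Proof of Theorem 1

Put $D=\prod_{j\in E}[A_j,B_j]\times\prod_{\mathfrak p\in P}J_{\mathfrak p}$. By the definition of $\mu$, we must show that
$$t^{-|Q|}\mu(tU\times D)\longrightarrow\mathrm{vol}(U)\,(\mathrm{Pl}_E\otimes\Phi)(D).\tag{8}$$
Choose $T$ with $U\subset[-T,T]^Q$. We evaluate in two ways the quantity
$$X_t=\int_{[-T-1,T+1]^Q}\Big(\int_{tU\times D}\frac{d\sigma^{\rm cusp}_{\eta,t}}{w(\lambda_E)}\Big)\,d\eta.$$

**First evaluation.** The function $1/w$ is bounded and continuous on $D$. By the hypothesis on the endpoints, $\partial D$ is null for $\mathrm{Pl}_E\otimes\Phi$. Also $\partial U$ is null. By Proposition 8, the inner integral therefore tends to $\mathbf 1_U(\eta)\,(\mathrm{Pl}_E\otimes\Phi)(D)$ for almost every $\eta$. It is bounded by $\sup_D 1/w$. By dominated convergence, $X_t$ tends to the right side of (8).

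**Second evaluation.** By (3) and Tonelli's theorem,
$$X_t=t^{-|Q|}\int_{tU\times D}\ \prod_{j\in Q}K_j(\lambda_j)\,d\mu,$$
where
$$K_j(\lambda)=R^3\int_{-T-1}^{T+1}\big|\hat\phi\big(\tfrac12\xi_j-\lfloor\eta R^2\rfloor,\lambda\big)\big|^2\,d\eta.$$
Let $\lambda\in\Lambda_{\xi_j}$ with $|\lambda|\le Tt$. Each value of $k$ is taken on an $\eta$-interval of length $R^{-2}$. So if the integral ran over all of $\mathbb R$, Lemma 7(ii) would give
$$R\sum_k|\hat\phi(k,\lambda)|^2=1+O(R^{-1}).$$
In the omitted range $|\eta|>T+1$ we have $|k+\lambda/R|\ge R^2-2$. By the second formula of Lemma 7(ii), that range contributes $O(R^{-2})$.

Thus $K_j(\lambda)=1+O(R^{-1})$ uniformly, and
$$X_t=(1+o(1))\,t^{-|Q|}\mu(tU\times D).$$
Comparing the two evaluations proves (8), and hence the theorem. ∎

## Appendix. Derivation of Lemma 2

**Identity (A).** In the variable $\log y$, the operator $L_k$ is a Schrödinger operator with potential bounded below. So it is essentially self-adjoint in $L^2(dy/y^2)$. We use the Wronskian and connection formulas for Whittaker's functions $M_{k,\nu}$ and $W_{k,\nu}$ [DLMF, §13.14].

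The Wronskian shows that, for $\operatorname{Re}\nu>0$, the resolvent $(L_k-\frac14+\nu^2)^{-1}$ has the symmetric kernel
$$\mathcal G_\nu(y,y')=\frac{\Gamma(\frac12-k+\nu)}{\Gamma(1+2\nu)}M_{k,\nu}(y)W_{k,\nu}(y')\qquad(y\le y').$$
The connection formula reads
$$\mathcal G_{-\nu}-\mathcal G_\nu=\frac{\sin2\pi\nu}{\pi}\,\Gamma(\tfrac12-k+\nu)\,\Gamma(\tfrac12-k-\nu)\,W_{k,\nu}(y)W_{k,\nu}(y').$$
By Stone's formula and the reflection formula for the gamma function, the spectral density at $\lambda=\frac14+s^2$, $s>0$, is
$$\frac{\mathcal G_{-is}-\mathcal G_{is}}{2\pi i}=\frac{\sinh2\pi s}{2|\cos\pi(k+is)|^2}\,\mathbf W_{k,\lambda}(y)\mathbf W_{k,\lambda}(y').$$
The coefficient is $\tanh\pi s$ if $k\in\mathbb Z$, and $\coth\pi s$ otherwise.

The poles of $\mathcal G_\nu$ with $\nu>0$ lie at $\nu=\frac{b-1}2$, where $b\ge2$ and $n=k-\frac b2$ is a nonnegative integer. At these points $W_{k,\nu}=(-1)^n\frac{\Gamma(b+n)}{\Gamma(b)}M_{k,\nu}$ [DLMF, §13.18]. So the eigenprojection has kernel
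$$2\nu\operatorname{Res}_\nu\mathcal G=(b-1)\frac{W_{k,\nu}(y)W_{k,\nu}(y')}{n!\,\Gamma(b+n)}=(b-1)\,\mathbf W_{k,\lambda}(y)\mathbf W_{k,\lambda}(y').$$
Finally, $\frac14$ is not an eigenvalue, since nonzero solutions there behave like $y^{1/2}$ or $y^{1/2}\log y$ near $0$. The spectral theorem now gives (A).

**Identity (B).** Put $\theta=2\arctan x$. For $\operatorname{Re}\nu>0$ and $y>0$, formula 3.384.9 of [GR] gives
$$\frac{W_{k,\nu}(y)}{\Gamma(\frac12+k+\nu)}=\frac{4^\nu y^{1/2-\nu}}{2\pi}\int_{\mathbb R}(1+x^2)^{-1/2-\nu}e^{ik\theta}e^{-ixy/2}\,dx.$$
Let $g_\nu(x)=\int f(y)\,y^{-3/2-\nu}e^{-ixy/2}\,dy$, which is a Schwartz function. Then
$$a_k(\nu):=\int\frac{f(y)\,W_{k,\nu}(y)}{\Gamma(\frac12+k+\nu)}\frac{dy}{y^2}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{4^\nu}2(1+x^2)^{1/2-\nu}g_\nu(x)\,e^{ik\theta}\,d\theta.$$
Both sides are entire in $\nu$, so this holds for all $\nu$. Parseval's formula for the basis $e^{ik\theta}$, $k\in\frac\epsilon2+\mathbb Z$, followed by Plancherel's formula on $\mathbb R$, gives
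$$\sum_ka_k(\nu)\,\overline{a_k(-\bar\nu)}=\frac1{4\pi}\int_{\mathbb R} g_\nu\,\overline{g_{-\bar\nu}}\,dx=\int|f|^2\frac{dy}{y^3}.$$

For $\lambda\in\Lambda_\epsilon$, the two numbers $\frac12+k\pm\nu$ are complex conjugates, or are both integers, or both lie in the interval $(k,k+1)$ with $k\in\mathbb Z$. In each case $1/\big(\Gamma(\frac12+k+\nu)\Gamma(\frac12+k-\nu)\big)\ge0$. So the $k$-th term of the sum is $|\hat f(k,\lambda)|^2$, which proves (B). ∎

## References

- [B] R. W. Bruggeman, *Fourier coefficients of cusp forms*, Invent. Math. 45 (1978), 1–18.
- [BH] V. Blomer and G. Harcos, *Twisted L-functions over number fields and Hilbert's eleventh problem*, Geom. Funct. Anal. 20 (2010); arXiv:0904.2429.
- [BM] R. W. Bruggeman and R. J. Miatello, *Eigenvalues of Hecke operators on Hilbert modular groups*, arXiv:0912.1692; Asian J. Math. 17 (2013).
- [BM09] R. W. Bruggeman and R. J. Miatello, *Sum formula for SL₂ over a totally real number field*, Mem. Amer. Math. Soc. 197 (2009), no. 919.
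- [BM10] R. W. Bruggeman and R. J. Miatello, *Density results for automorphic forms on Hilbert modular groups II*, Trans. Amer. Math. Soc. 362 (2010), 3841–3881.
- [BMo] R. W. Bruggeman and Y. Motohashi, *A new approach to the spectral theory of the fourth moment of the Riemann zeta-function*, J. Reine Angew. Math. 579 (2005), 75–114.
- [BMP] R. W. Bruggeman, R. J. Miatello and I. Pacharoni, *Density results for automorphic forms on Hilbert modular groups*, Geom. Funct. Anal. 13 (2003); arXiv:math/0202189.
- [DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 13.
- [EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- [GR] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed., Academic Press, 2007.
- [J] S. Jana, *Applications of analytic newvectors for GL(n)*, arXiv:2001.09640.
- [KL] A. Knightly and C. Li, *Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms*, arXiv:1202.0189.
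- [LV] E. Lindenstrauss and A. Venkatesh, *Existence and Weyl's law for spherical cusp forms*, Geom. Funct. Anal. 17 (2007); arXiv:math/0503724.
- [MV] R. J. Miatello and A. Villanueva, *Joint distribution of eigenvalues of Hecke and Casimir operators for Hilbert Maass forms*, arXiv:2002.05144.
- [NS] E. Nelson and W. F. Stinespring, *Representation of elliptic operators in an enveloping algebra*, Amer. J. Math. 81 (1959), 547–560.
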